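\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakw}{\mathfrak{w}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
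\DeclareMathOperator{\LLC}{LLC}
\DeclareMathOperator{\LJLC}{LJLC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Jacquet--Langlands correspondence for covers]{Local Jacquet--Langlands correspondence for regular supercuspidal representations of metaplectic inner forms of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tokimoto showed that, in odd residue characteristic, Kaletha's parametrization of regular supercuspidal representations is compatible with the local Jacquet--Langlands correspondence. We remove the hypothesis on the residue characteristic and extend the theorem to the tame Kazhdan--Patterson covers of all inner forms of $\GL_n$, over any non-archimedean local field. The degree of the cover may be even and may have factors in common with $n$. No correspondence for the covers is assumed: we prove the character relation directly on the whole regular elliptic set.
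\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Let $G=\GL_m(D)$ be an inner form of $G^*=\GL_n(F)$. Kaletha \cite{Kal} attaches an explicit $L$-parameter to each regular supercuspidal representation of $G$ and of $G^*$. Matching these parameters gives a bijection $\LJLC^{\Kal}$ between the two sets of representations. Tokimoto \cite[Theorem 4.1]{Tok} proved, for odd $p$, that it is the Jacquet--Langlands correspondence of \cite{DKV,Bad}. That is, the characters of corresponding representations agree on regular elliptic elements up to the sign $(-1)^{n-m}$.

We show that this is the case $N=1$ of a theorem on $N$-fold covers, valid for every $p$. Let $N$ be a divisor of $q-1$ and let $\wt G\to G$ be a Kazhdan--Patterson cover of degree $N$ (Definition \ref{def:cover}). Every inner form has such covers. For $\gamma\in G$, the $N$-th power $\gamma^{[N]}\in\wt G$ of a lift of $\gamma$ is independent of the lift. In Section \ref{sec:covers} we carry Kaletha's constructions over to $\wt G$. This gives genuine regular supercuspidal representations $\wt\pi$ of $\wt G$, an explicit $n$-dimensional parameter for each of them, and hence a representation $\LJLC^{\Kal}(\wt\pi)$ of $\GL_n(F)$.

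\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $F$, $G$ and $N\mid q-1$ be arbitrary; in particular $p=2$ is allowed. For a regular supercuspidal representation $\wt\pi$ of $\wt G$, the representation $\pi=\LJLC^{\Kal}(\wt\pi)$ is the unique discrete series representation of $\GL_n(F)$ such that
\[
\frakd(\gamma^N)\,\Theta_{\wt\pi}(\gamma^{[N]})=(-1)^{n-m}\,b\,\Delta(\gamma)\,\frakd(\gamma)\,\Theta_\pi(\gamma^*)
\]
whenever $\gamma^N$ is regular elliptic and $\gamma^*\in\GL_n(F)$ has the same characteristic polynomial as $\gamma$. Once the central characters are fixed compatibly, $\wt\pi\mapsto\pi$ is a bijection between the regular supercuspidal representations of the two groups.
\end{thm}

Here $\frakd$ is the square root of the absolute value of the Weyl discriminant, $b$ is a positive integer depending only on $\wt G$, and $\Delta$ is an explicit transfer factor, equal to $1$ for odd $N$. For $N=1$ we have $b=1$, and the theorem is that of \cite{Tok} without its hypothesis on $p$. When covers of two inner forms are compared with each other, the factors $\frakd$, $b$ and $\Delta$ cancel. One obtains a Jacquet--Langlands correspondence between the covers, with a character relation of the classical shape (Corollary \ref{cor:JL}).

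Let us compare this with earlier work. For linear groups, the results of \cite{OT,Tok} rest on the explicit correspondences of Bushnell--Henniart \cite{BH10,BH11} and on the work of Tam, for instance \cite{Tam}. Under further hypotheses, Tokimoto's theorem also follows from \cite{FKS} or \cite{CO}. More recently, Fintzen--Kaletha \cite{FKal} have recast the construction for odd $p$ in terms of double covers of tori, Gratien--Le--Tokimoto \cite{GLT} have constructed for $p=2$ the sign function in the expected character formula, and Cotner--Feng \cite{CF} have compared Kaletha's parameters with those of Fargues--Scholze. The case $N=1$, $p=2$ of our theorem is a short deduction from \cite{BH10,BH11}. Most of this paper concerns $N>1$.

For split $G$ in characteristic zero, Flicker--Kazhdan \cite{FK} used the trace formula to construct a metaplectic correspondence defined by a relation of the above kind; see also Zou \cite{Zou1}. Zou \cite{Zou2} developed simple types for tame covers of the split group, and Le--Zhao \cite{LZ} study $L$-packets of general tame covers in depth zero. We know of no earlier correspondence in arbitrary depth for covers of the non-split groups $\GL_m(D)$.

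Here is an outline of the proof. Write $\gamma=tv$ for the topological Jordan decomposition. Glauberman's theorem and the Deligne--Lusztig character formula express both sides in terms of Green functions on centralizers; the use of the Glauberman correspondence here follows Bushnell--Henniart. The difficulty is that the centralizer of $t^N$ can be larger than that of $t$. In that case the cover twists the Green function on the larger group by a character attached to the Kummer extension $F[t]/F[t^N]$. This brings in automorphic induction, as in the proof of the fundamental lemma in \cite{FK}. We compute the twisted Green function, including its constant, by applying the identity of Henniart--Herb and Hiraga--Saito \cite{HH,HS} to an auxiliary representation of a \emph{linear} group at two elements $u$ and $tu$ of one torus. The parameter of that representation is known by the case $N=1$. What remains is an identity among $\chi$-data, Weil indices and discriminants.

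The paper is arranged as follows. Section \ref{sec:notation} fixes notation and Section \ref{sec:linear} reviews the linear theory. Section \ref{sec:covers} treats covers, and Section \ref{sec:main} states the results and their limits. Section \ref{sec:prelim1} settles the case $N=1$ and proves a descent formula. Section \ref{sec:prelim2} computes the twisted Green functions, and Section \ref{sec:proof} completes the proof. Appendix \ref{sec:app} transfers one lemma to positive characteristic.

\section{Notation and conventions}\label{sec:notation}

\begin{description}
\item[Local fields] For a finite separable extension $L/F$ we use the usual symbols $\calO_L$, $k_L$, $v_L$, $U_L^1$, $W_L$, and write $\mu_L$ for the group of roots of unity of order prime to $p$. Characters of $L^\times$ and of $W_L$ are identified. Fix a uniformizer $\varpi$ of $F$ and put
\[
C_L=\{x\in L^\times\mid x^k\in\varpi^{\bbZ}\text{ for some $k$ prime to $p$}\}.
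\]
The subgroup $C_L\times U_L^1$ has $p$-power index in $L^\times$, and equals $L^\times$ when $L/F$ is tame. When a tame extension $K$ serves as base field, we choose its uniformizer in $C_K$, so that $C_L$ is unchanged. We fix a non-trivial character $\psi$ of $F$ and put $\psi_L=\psi\circ\Tr_{L/F}$.

\item[Roots] A root of $L/K$ is an ordered pair of distinct $K$-embeddings of $L$ in a separable closure. We represent a Galois orbit of roots by a pair $\alpha=(1,g)$, and put $\alpha(x)=x/g(x)$ and $F_\alpha=L\cdot g(L)$. The orbit is \emph{symmetric} if a Galois element exchanges the two embeddings. It then induces an involution of $F_\alpha$, with fixed field $F_{\pm\alpha}$, and $\kappa_\alpha$ denotes the quadratic character of $F_{\pm\alpha}^\times$ attached to $F_\alpha$. We call $\alpha$ ramified or unramified according as $F_\alpha/F_{\pm\alpha}$ is. Let $\Sigma(L/K)$ be the set of symmetric orbits. For $t\in L$, the set $\Sigma(L/K[t])$ is the subset of $\Sigma(L/K)$ where $\alpha(t)=1$. Counting the inversions of a permutation orbit by orbit gives the standard formula
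\begin{equation}\label{eq:disc}
\delta_{L/K}:=\det\Ind_{W_L}^{W_K}1=\prod_{\alpha\in\Sigma(L/K)}\kappa_\alpha|_{K^\times}.
\end{equation}

\item[Groups] Let $A\simeq M_m(D)$ be a central simple $F$-algebra of degree $n$, with $D$ a division algebra, and let $G=A^\times$. For a subfield $K\supset F$ of $A$, let $A_K$ be its centralizer, $G_K=A_K^\times$, and $\Nrd_K$ the reduced norm of $A_K$. We call $\gamma\in G$ \emph{elliptic} if $F[\gamma]$ is a separable field extension of degree $n$, and then put
\[
\frakd(\gamma)=\bigl|\det(1-\Ad\gamma\mid A/F[\gamma])\bigr|_F^{1/2}.
\]
A subscript $K$ indicates an object formed for $G_K$ over $K$; the subscript $F$ may be omitted.

\item[Characters] Let $\Lambda$ be a finite-dimensional representation of an open subgroup $J$ which is compact modulo the center, and extend $\tr\Lambda$ by zero. If $\cInd_J^G\Lambda$ is admissible, its character at an elliptic element is
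\begin{equation}\label{eq:Frob}
\sum_{g\in G/J}\tr\Lambda(g^{-1}\gamma g).
\end{equation}
The sum is finite, locally uniformly in $\gamma$. The same formula holds on a finite central extension of $G$.
\end{description}

\section{Kaletha's local Langlands correspondence for inner forms of $\GL_n$}\label{sec:linear}

\subsection{Regular supercuspidal representations}\label{sec:types}
We use the construction of \cite{BH11}, in the form given in \cite[Appendix A]{Tok}. It is available for every $p$, and for odd $p$ it agrees with that of Yu and Kaletha \cite[Proposition 3.2]{Tok}.

Let $E\subset A$ be a tamely ramified extension of $F$ of degree $n$. A character $\theta_+$ of $U_E^1$ has a Howe factorization along a tower $E\supset E_0\supsetneq E_1\supsetneq\dots\supset F$. We always assume that $E/E_0$ is unramified. An extension $\theta$ of $\theta_+$ to $E^\times$ is \emph{admissible} if $\theta|_{\mu_E}$ has trivial stabilizer in $\Gal(E/E_0)$.

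Let $\frakA$ be the principal order of $A$ normalized by $E^\times$. Then $\frakA_0=\frakA\cap A_{E_0}$ is a maximal order in $A_{E_0}\simeq M_l(D_0)$. The character $\theta_+$ determines open subgroups $H^1\subset J^1\subset J^0\subset J=E^\times J^0$ of the normalizer of $\frakA$, with the following properties.
\begin{enumerate}
\item[(J1)] The group $J^1$ is pro-$p$ and normal in $J$. We have $J/J^1=\varpi_0^{\bbZ}\times\sfG$, where $\varpi_0\in C_{E_0}$ is a uniformizer and $\sfG=J^0/J^1\simeq\GL_l(k_{D_0})$ is the reductive quotient of $\frakA_0^\times$. The group $\mu_E$ is an elliptic maximal torus of $\sfG$.
\item[(J2)] The Howe factorization extends $\theta_+$ to a simple character $\wh\theta$ of $H^1$. There is a unique irreducible representation $\eta$ of $J^1$ above $\wh\theta$. Its intertwining set is $J^1G_{E_0}J^1$, and the non-zero intertwining spaces have dimension one.
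\item[(J3)] There is an extension $\Lambda_\rw$ of $\eta$ to $J$ which is trivial on $\varpi$, has determinant of $p$-power order, and is intertwined on $J^0$ by all of $G_{E_0}$. If $q>2$, the first two conditions determine it, since all characters of $J/\varpi^{\bbZ}J^1$ have order prime to $p$.
\item[(J4)] The symplectic $E^\times$-module $V=J^1/H^1$ is the direct sum of the residue fields $k_{F_\alpha}$, with $E^\times$ acting through $\alpha$, over a set of orbits stable under $\alpha\mapsto-\alpha$. No ramified symmetric orbit occurs \cite[\S\S6.2, 6.3]{Tok}.
\item[(J5)] For $F\subset K\subset E$, the groups $H^1_K,J^1_K,J^0_K,J_K$ attached to $(E/K,\theta_+)$ are the intersections of $H^1,J^1,J^0,J$ with $G_K$, and $\wh\theta_K$ is the restriction of $\wh\theta$.
\end{enumerate}
For (J5), restrict the Howe factors to the groups $G_{E_iK}$ and multiply together those defined on the same group. The result is a Howe factorization over $K$, and the Moy--Prasad filtration of $G_{E_iK}$ is induced from that of $G_{E_i}$.

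Let $\xi$ extend $\theta_+$ to $E^\times$, and suppose that $\xi|_{\mu_E}$ has trivial stabilizer in $\Gal(k_E/k_{D_0})$. Let $\Lambda_\rt(\xi)$ be the representation of $J/J^1$ on which $\varpi_0$ acts by $\xi(\varpi_0)$ and $\sfG$ acts by the irreducible cuspidal representation $(-1)^{l-1}R_{\mu_E}^{\sfG}(\xi)$. Put $\Lambda(\xi)=\Lambda_\rt(\xi)\otimes\Lambda_\rw$. The map $(E,\xi)\mapsto\cInd_J^G\Lambda(\xi)$ is a bijection from the isomorphism classes of admissible pairs to the regular supercuspidal representations of $G$.

\subsection{The characters $\epsilon$ and $\chi$}\label{sec:chi}
Let $e$ be the ramification index of $E/F$. The set $\Sigma(E/F)$ contains a ramified orbit exactly when $e$ is even. This orbit $\alpha$ is then unique, $F_\alpha=E$, and $\alpha(s)=(-1)^{v_E(s)}$ for $s\in C_E$ \cite[\S5.3]{Tok}.

For odd $p$, Kaletha's quadratic character of $E^\times$ is $\epsilon=\epsilon^{\ram}\epsilon_{f,\ram}$ \cite[\S\S5.2, 5.4]{Tok}. The value $\epsilon^{\ram}(x)$ is a product over the orbits $\pm\alpha$ occurring in $V$. The factor is the quadratic character of $k_{F_\alpha}^\times$ at $\alpha(x)$ if $\alpha$ is asymmetric, and that of the norm-one subgroup $k_{F_\alpha}^1$ if $\alpha$ is symmetric. The value $\epsilon_{f,\ram}(x)$ is $(-1)^{mv_E(x)}$ if $e$ is even, and $1$ otherwise. For $p=2$, both $e$ and the orders of these groups are odd, and we put $\epsilon=1$.

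Kaletha's $\chi$-data \cite[\S4.7]{Kal} are trivial for asymmetric $\alpha$. For unramified symmetric $\alpha$, the character $\chi_\alpha$ of $F_\alpha^\times$ is unramified of order two. These two rules cover all roots when $p=2$, and we adopt them there. For the ramified orbit, $\chi_\alpha$ is the tame extension of $\kappa_\alpha$ to $E^\times$ for which $\chi_\alpha(2a_\alpha)$ is the Langlands constant $\lambda_{E/F_{\pm\alpha}}(\psi_{F_{\pm\alpha}})$. Here $a_\alpha\in E^\times/U_E^1$ has odd valuation, and is defined by
\[
\theta_+(x/g(x))=\psi_E(a_\alpha(x-1))
\]
on the last congruence subgroup on which the left-hand side is non-trivial. The characters $\chi_\alpha$ depend neither on $\psi$ nor on the base field. For $F\subset K\subset E$ we put
\[
\chi_K=\prod_{\alpha\in\Sigma(E/K)}\chi_\alpha|_{E^\times},\qquad\chi=\chi_F.
\]
By \eqref{eq:disc} we have $\chi_K|_{K^\times}=\delta_{E/K}$. The characters $\epsilon$ and $\chi_K$ are tame and have order at most two on $\mu_E$, so twisting by them preserves admissibility. For admissible $\theta$ we set
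\[
\pi_G(E,\theta)=\cInd_J^G\Lambda(\theta\epsilon),\qquad
\LLC^{\Kal}(\pi_G(E,\theta))=\Ind_{W_E}^{W_F}(\theta\chi).
\]
For odd $p$ this is Kaletha's correspondence \cite[Proposition 3.5]{Tok}. The central character of $\pi_G(E,\theta)$ is $\theta|_{F^\times}$.

\section{Kaletha's construction for covers}\label{sec:covers}

\subsection{Kazhdan--Patterson covers}
Fix $N\mid q-1$ and an isomorphism from the group of $N$-th roots of unity of $F$ to $\bmu_N\subset\bbC^\times$. Let $(\ ,\ )_L$ be the resulting $\bmu_N$-valued Hilbert symbol of $L$. For odd $p$, the quadratic Hilbert symbol is written $(\ ,\ )_{2,L}$.

\begin{defn}\label{def:cover}
A topological central extension $1\to\bmu_N\to\wt G\to G\to1$ is a \emph{Kazhdan--Patterson cover} if there is a skew-symmetric bicharacter $\beta\colon F^\times\times F^\times\to\bmu_N$ such that the commutator of lifts is
\[
[x,y]=(x,y)_L\,\beta(\Nrd x,\Nrd y)\qquad(x,y\in L^\times)
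\]
for every separable subfield $L\subset A$ of degree $n$.
\end{defn}

A tilde denotes a preimage in $\wt G$, and a representation is \emph{genuine} if $\bmu_N$ acts through its inclusion in $\bbC^\times$. Each pro-$p$ subgroup of $G$ lifts uniquely to $\wt G$, and we identify it with its lift.

\begin{rem}\label{rem:examples}
The covers of $\GL_n(F)$ in \cite{KP}, with any twisting parameter, satisfy the definition for a suitable identification of roots of unity \cite[\S0.1]{KP}. They give covers of all inner forms by twisting the Frobenius; for the general idea of twisting a cover by an isocrystal see \cite{SZ,LZ}.

In detail, the cocycle of \cite{KP}, formed with the tame symbol, defines an extension of $\GL_n(F^{\ur})$ by $\bar k_F^\times$ on which the Frobenius $\mathrm{Fr}$ acts. Let $\Pi$ be the companion matrix of $X^n-\varpi$. Every inner form $G$ is the fixed group of $\Ad(\Pi^h)\circ\mathrm{Fr}$ for some $h\in\bbZ$. Since $x\mapsto x^{q-1}$ is surjective on $\bar k_F^\times$, the fixed group in the extension is an extension of $G$ by $k_F^\times$. Push it out along $x\mapsto x^{(q-1)/N}$. The commutator formula of \cite{KP}, applied over a large unramified extension of $F$, shows that the result satisfies Definition \ref{def:cover}.
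\end{rem}

\begin{lem}\label{lem:comm}
Put $Z=\{z\in F^\times\mid(z,\cdot)_F\,\beta(z^n,\cdot)=1\}$ and $b=[F^\times:Z]^{1/2}$.
\begin{enumerate}
\item If $K\subset A$ is a separable subfield, $s\in K^\times$ and $h\in G_K$, then
\[
[s,h]=(s,\Nrd_Kh)_K\,\beta(\Nrd s,\Nrd h).
\]
In particular $\wt Z$ is the center of $\wt G$.
\item For $L$ as in Definition \ref{def:cover}, the center of $\wt L^\times$ is the preimage of $ZL^{\times N}$, and $Z\cap L^{\times N}=F^{\times N}$. The genuine irreducible representations of $\wt L^\times$ have dimension $b$ and are classified by their central characters.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides are characters of $G_K$, so they factor through $\Nrd_K$. By the projection formula they agree on each separable maximal subfield of $A_K$. The norms from these subfields generate $K^\times$.

(2) Write $\beta(a,\cdot)=(B(a),\cdot)_F$ with $B$ an endomorphism of $F^\times/F^{\times N}$. An element $x\in L^\times$ lifts to the center exactly when $xB(\Nrd x)\in L^{\times N}$. In that case put $z=B(\Nrd x)^{-1}$. Taking norms gives $z^n\equiv\Nrd x$ modulo $F^{\times N}$. Hence $z\in Z$ and $x\in zL^{\times N}$. The converse inclusion is clear. If $z\in Z\cap L^{\times N}$, then $z^n\in F^{\times N}$, so $z\equiv B(z^n)^{-1}\equiv1$. Since $[L^\times:L^{\times N}]=N^2=[F^\times:F^{\times N}]$, the center has index $b^2$. The Stone--von Neumann theorem gives the rest.
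\end{proof}

\subsection{Genuine representations of tori}\label{sec:tori}
For odd $N$ put $w_L=1$. For even $N$, in which case $p$ is odd, let $\frakw_L(x)$ be the Weil index of $y\mapsto\psi_L(xy^2)$ divided by that of $y\mapsto\psi_L(y^2)$. It depends only on $x$ modulo squares, and
\begin{equation}\label{eq:Weil}
\frakw_L(xy)=\frakw_L(x)\frakw_L(y)(x,y)_{2,L},\qquad
\frakw_L(t)=\frakw_K(t)^{[L:K]}\delta_{L/K}(t)\quad(t\in K^\times).
\end{equation}
The second formula follows from the first by diagonalizing the trace form of $L/K$. Since $\beta^{N/2}$ is symmetric, we can fix a function $\nu\colon F^\times/F^{\times2}\to\bbC^\times$ with $\nu(ac)=\nu(a)\nu(c)\beta(a,c)^{N/2}$. Put
\[
w_L(x)=\frakw_L(x)\,\nu(\Nr_{L/F}x).
\]
For the covers in Remark \ref{rem:examples} one can take $\nu=\frakw_F^{-1}$. Then $w_L$ is a sign independent of $\psi$.

For $x,y\in L^\times$ we have $(xy)^{[N]}=x^{[N]}y^{[N]}[y,x]^{N(N-1)/2}$. Hence, if $\tau$ is a genuine irreducible representation of $\wt L^\times$, the scalar
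\[
\tau^\sharp(x)=\tau(x^{[N]})\,w_L(x)^{-1}
\]
is a character of $L^\times$. By Lemma \ref{lem:comm}, the map $\tau\mapsto\tau^\sharp$ is a bijection from the representations on which $\wt Z$ acts by a given genuine character $\omega$ to the characters satisfying
\begin{equation}\label{eq:central}
\tau^\sharp(z)=\omega(z^{[N]})\,w_L(z)^{-1}\qquad(z\in F^\times).
\end{equation}

\subsection{Regular supercuspidal representations}\label{sec:rsc}
A \emph{regular pair} $(E,\tau)$ consists of a tame subfield $E\subset A$ of degree $n$ and a genuine irreducible representation $\tau$ of $\wt E^\times$ such that $\tau^\sharp$ is admissible. The group $U_E^1$ acts in $\tau$ by a character $\theta_+$, and $\tau^\sharp|_{U_E^1}=\theta_+^N$. The characters $\theta_+$ and $\theta_+^N$ are conjugate under $\mathrm{Aut}(\bbC)$, so they have the same tower, the same groups and the same $\epsilon$. We form the objects of Section \ref{sec:linear} for $\theta_+$.

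Let $J^{00}\subset J^0$ be the preimage of $\SL_l(k_{D_0})$. The Schur multiplier and the abelianization of this finite group are $p$-groups. Thus $J^{00}$ lifts uniquely to $\wt G$, and the lift is normal in $\wt J$. We have $J=E^\times J^{00}$, and the lift of $E^\times\cap J^{00}$ is central in $\wt E^\times$. Extend the character by which it acts in $\tau$ to a character $\theta$ of $E^\times$. Then
\[
\tau=\theta\otimes\tau_0,
\]
where $\tau_0$ is a genuine irreducible representation of $\wt E^\times/(E^\times\cap J^{00})=\wt J/J^{00}$. Define
\[
\wt\pi(E,\tau)=\cInd_{\wt J}^{\wt G}\bigl(\Lambda(\theta\epsilon)\otimes\tau_0\bigr).
\]
Another choice of $\theta$ twists the two factors by mutually inverse characters of $J/J^{00}$, and so gives the same representation.

\begin{prop}\label{prop:irred}
The representation $\wt\pi(E,\tau)$ is well defined, irreducible and supercuspidal.
\end{prop}

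\begin{proof}
Suppose that $\sigma\in\Gal(k_E/k_{D_0})$ fixes $\theta\epsilon|_{\mu_E}$. The elements $y=x/\sigma(x)$, for $x\in\mu_E$, lie in $J^{00}$ and are squares. Hence $\epsilon(y)=w_E(y)=1$ and $\tau^\sharp(y)=\theta(y)^N=1$. So $\sigma=1$, and $\Lambda_\rt=\Lambda_\rt(\theta\epsilon)$ is defined and cuspidal.

Let $g$ intertwine the inducing representation. By (J2) we may assume that $g\in G_{E_0}$. By (J2) and (J3), an intertwining operator is the tensor product of one for $\Lambda_\rw|_{J^0}$ and one for $\Lambda_\rt\otimes\tau_0|_{\wt J^0}$, as in \cite[5.3.2]{BK}. If $g$ did not normalize $\frakA_0$, a pro-$p$ subgroup of $J^0\cap gJ^1g^{-1}$ would map onto the unipotent radical of a proper parabolic subgroup of $\sfG$. This contradicts cuspidality, because $\tau_0$ is trivial on pro-$p$ subgroups. So $g$ normalizes $\frakA_0$. The normalizer of $\frakA_0$ modulo $E_0^\times\frakA_0^\times$ is $\Gal(k_{D_0}/k_{E_0})$, a quotient of $\Gal(E/E_0)$. By the Skolem--Noether theorem we may therefore assume that $g$ normalizes $E$.

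The group $\wt J^0/J^{00}$ is a central extension of a cyclic group, hence abelian, and $J/J^0$ is cyclic. So $\tau_0|_{\wt J^0}$ is a sum of distinct characters $\phi_i$, permuted transitively by $J$. Suppose that $g$ carries $\Lambda_\rt\otimes\phi_i$ to $\Lambda_\rt\otimes\phi_j$. By the parametrization of cuspidal representations of $\sfG$, after multiplying $g$ by an element of $J^0$ normalizing $E$ we may assume that it carries the character $\theta\epsilon\phi_i$ of $\wt\mu_E$ to $\theta\epsilon\phi_j$. Evaluating at the elements $x^{[N]}$ shows that $g$ fixes $\tau^\sharp|_{\mu_E}$. Thus $g\in E^\times$.

Starting this argument with $g=1$ shows that the $\Lambda_\rt\otimes\phi_i$ are pairwise non-isomorphic. Hence the inducing representation is irreducible. For general $g$ it shows that the intertwining set is $\wt J$. The proposition follows.
\end{proof}

We call the $\wt\pi(E,\tau)$ the \emph{regular supercuspidal representations} of $\wt G$.

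\subsection{$L$-parameters}
As in the linear case, we twist by the $\chi$-data, take the parameter on the torus, and induce:
\[
\LLC^{\Kal}(\wt\pi(E,\tau))=\Ind_{W_E}^{W_F}(\tau\otimes\chi)^\sharp=\Ind_{W_E}^{W_F}(\tau^\sharp\chi^N).
\]
Let $\chi'$ be the character $\chi$ formed for $\theta_+^N$. The representation of $G^*$ with the same parameter is
\[
\LJLC^{\Kal}(\wt\pi(E,\tau)):=\pi_{G^*}(E,\theta^\sharp),\qquad\theta^\sharp=\tau^\sharp\chi^N\chi'^{-1}.
\]
Theorem \ref{thm:main} will show that it depends only on the isomorphism class of $\wt\pi(E,\tau)$. Note that our map goes towards $G^*$, opposite to the convention of \cite{Tok}.

For odd $p$ and $a\in\calO_F^\times$, define a character of $E^\times$ by $\langle a\rangle(x)=(a,\Nr_{E/F}x)_{2,F}^{n-1}$. It equals $(a,x)_{2,E}$ if $e$ is even. It is trivial if $e$ is odd, since then either $n$ is odd or the residue degree is even.

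\begin{lem}\label{lem:sharp}
We have $\theta^\sharp=\tau^\sharp$ if $N$ is odd, and $\theta^\sharp=\tau^\sharp\chi^{-1}\langle-N\rangle$ if $N$ is even.
\end{lem}

\begin{proof}
If $p=2$, then $N$ is odd and $\chi'=\chi$ has order at most two. Let $p$ be odd. Only the ramified orbit contributes to $\chi^2$ and $\chi'/\chi$. The square of a uniformizer in $C_E$ is minus a norm from $E$ to $F_{\pm\alpha}$, so $\chi^2=\langle-1\rangle$. Passing to $\theta_+^N$ multiplies $a_\alpha$ by $N$, so $\chi'=\chi\langle N\rangle$. For odd $N$, the element $(-1)^{(N-1)/2}N$ is a square in any field containing a primitive $N$-th root of unity. For even $N$ we get $\chi^N/\chi'=\chi^{-1}\langle(-1)^{N/2}N\rangle$, and $-1$ is a square in $F$ if $4\mid N$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Main theorem}
Let $\gamma\in G$ be such that $\gamma^N$ is elliptic. Then $L=F[\gamma]=F[\gamma^N]$. Let $\gamma^*\in G^*$ have the same characteristic polynomial as $\gamma$. Put $\Delta(\gamma)=1$ if $N$ is odd, and
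\[
\Delta(\gamma)=w_L(\gamma)\prod_{\alpha=(1,g)\in\Sigma(L/F)}\kappa_\alpha\Bigl(\frac{\gamma+g(\gamma)}2\Bigr)
\]
if $N$ is even. For a genuine character $\omega$ of $\wt Z$ and $z\in F^\times$, put $\omega^\sharp(z)=\omega(z^{[N]})$ if $N$ is odd, and $\omega^\sharp(z)=\omega(z^{[N]})\frakw_F(z)^{-n}\nu(z^n)^{-1}$ if $N$ is even.

\begin{thm}\label{thm:main}
Let $F$ be any non-archimedean local field, $G$ any inner form of $\GL_n(F)$, and $\wt G$ a Kazhdan--Patterson cover of $G$ of any degree $N\mid q-1$.
\begin{enumerate}
\item Let $\wt\pi$ be a regular supercuspidal representation of $\wt G$. Then $\pi=\LJLC^{\Kal}(\wt\pi)$ is the unique discrete series representation of $\GL_n(F)$ such that
\begin{equation}\label{eq:main}
\frakd(\gamma^N)\,\Theta_{\wt\pi}(\gamma^{[N]})=(-1)^{n-m}\,b\,\Delta(\gamma)\,\frakd(\gamma)\,\Theta_\pi(\gamma^*)
\end{equation}
whenever $\gamma^N$ is elliptic. The classical $L$-parameter of $\pi$ is $\LLC^{\Kal}(\wt\pi)$.
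\item For each genuine character $\omega$ of $\wt Z$, the map $\LJLC^{\Kal}$ is a bijection from the regular supercuspidal representations of $\wt G$ with central character $\omega$ to those of $\GL_n(F)$ with central character $\omega^\sharp$.
\end{enumerate}
\end{thm}

A genuine class function vanishes at the non-central elements of $\wt L^\times$. By Lemma \ref{lem:comm}, formula \eqref{eq:main} and $\omega$ therefore give $\Theta_{\wt\pi}$ at every elliptic element, including those in wildly ramified tori.

\begin{cor}\label{cor:JL}
Let $\wt G_1,\wt G_2$ be Kazhdan--Patterson covers of inner forms $\GL_{m_i}(D_i)$ of $\GL_n(F)$, with the same Hilbert symbol and the same $\beta$. Let $\omega_1,\omega_2$ be genuine characters of their centers with $\omega_1(z^{[N]})=\omega_2(z^{[N]})$ for $z\in F^\times$. There is a unique bijection $\wt\pi_1\leftrightarrow\wt\pi_2$ between the regular supercuspidal representations with these central characters such that
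\[
(-1)^{m_1}\Theta_{\wt\pi_1}(\gamma_1^{[N]})=(-1)^{m_2}\Theta_{\wt\pi_2}(\gamma_2^{[N]})
\]
whenever $\gamma_1,\gamma_2$ have the same characteristic polynomial and $\gamma_1^N$ is elliptic. It is the bijection which preserves $\LLC^{\Kal}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to both covers with the same $\nu$. The quantities $b$, $\Delta$, $\frakd$ and $\omega^\sharp$ are then the same for both.
\end{proof}

The condition on $\omega_1,\omega_2$ is necessary, as one sees by replacing $\gamma_i$ with $z\gamma_i$.

\subsection{Some complements}
The character relation extends beyond Definition \ref{def:cover}. Let $\wh F$ be a central extension of $F^\times$ by a finite subgroup of $\bbC^\times$ of order prime to $p$, with commutator $\beta'$. Let $\wh G$ be the Baer sum of $\wt G$ and the pull-back of $\wh F$ along $\Nrd$; its elements are represented by pairs in $\wt G\times_{F^\times}\wh F$. Every tame Brylinski--Deligne cover of $\GL_n(F)$ has this form, since its cocycle is a product of powers of the Kazhdan--Patterson cocycle and of the Hilbert symbol of determinants (see \cite{Zou2}).

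Fix $\wt z\in\wt G$ and $\wh c\in\wh F$ above $z,c\in C_F$, with $(z,\cdot)_F\beta(z^n,\cdot)\beta'(c,\cdot)=1$. If $\Nrd(z\gamma^N)=cu$ with $u\in U_F^1$, put $\wh\gamma=(\wt z\gamma^{[N]},\wh cu)$. Let $\tau$ be a genuine irreducible representation of the preimage of $E^\times$ in $\wh G$. Choose a character $\tau^\sharp$ of $E^\times$ which equals $\tau(x^{[N]},\Nrd x^N)w_E(x)^{-1}$ on the subgroup where $\Nrd x^N\in U_F^1$. The number
\[
b'=\tr\tau(\wh x)\,\tau^\sharp(x)^{-1}w_E(x)^{-1}
\]
is then the same for all $x\in E^\times$ for which $\wh x$ is defined. Put $b'=0$ if there is no such $x$.

\begin{prop}\label{prop:general}
If $\tau^\sharp$ is admissible, the construction of Section \ref{sec:rsc} gives a finite sum $\wh\pi$ of supercuspidal representations of $\wh G$. Formula \eqref{eq:main} holds for $\pi=\pi_{G^*}(E,\theta^\sharp)$, with $\wh\pi,\wh\gamma,b'$ in place of $\wt\pi,\gamma^{[N]},b$.
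\end{prop}

\begin{rem}
One would like \eqref{eq:main} to define a bijection on the whole discrete series, for covers of every degree. We do not prove this. Our method needs $p\nmid N$, and it treats the essentially tame irreducible parameters, which are all the irreducible $n$-dimensional representations of $W_F$ when $p\nmid n$. We use no result of \cite{FK}, and for even $N$ we have not compared $\Delta$ with the sign used there.
\end{rem}

\section{Preliminaries I}\label{sec:prelim1}

\subsection{Linear groups}

\begin{prop}\label{prop:linear}
For every $p$, the classical $L$-parameter of $\pi_{G^*}(E,\theta)$ is $\Ind_{W_E}^{W_F}(\theta\chi)$, and its Jacquet--Langlands transfer to $G$ is $\pi_G(E,\theta)$.
\end{prop}

\begin{proof}
For odd $p$ these are the theorems of Oi--Tokimoto and Tokimoto; see \cite[Theorems 4.1 and 4.3]{Tok} for arbitrary characteristic.

Let $p=2$, so that $\epsilon=1$. By \cite{BH10,BH11}, recalled in \cite[Theorems 2.1 and 2.3]{Tok}, the parameter is $\Ind(\theta\mu_\rec^{-1})$ and the transfer is $\pi_G(E,\theta\nu_\rec^{-1})$. The rectifiers $\mu_\rec,\nu_\rec$ are tame characters, and by their explicit formulas they have order dividing four. Comparison of central characters and determinants gives $\nu_\rec|_{F^\times}=1$ and $\mu_\rec|_{F^\times}=\delta_{E/F}$. Thus $\nu_\rec$ and $\mu_\rec\chi$ are characters of $E^\times/F^\times U_E^1$ of order dividing four. This group has order $e\,[\mu_E:\mu_F]$, which is odd. So both characters are trivial.
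\end{proof}

This proves \eqref{eq:main} for $N=1$. Since $N>1$ forces $q>2$, we assume that $q>2$ in the rest of this section and in the next.

\subsection{Descent}
Fix $(E,\theta_+)$. For $F\subset K\subset E$ and topologically unipotent $u\in J_K$, put
\[
f_K(u)=(-1)^{l_K-1}\,\mathsf Q_K(\bar u)\,\tr\Lambda_{\rw,K}(u),
\]
where $\mathsf Q_K$ is the Green function of $\sfG_K$ attached to $\mu_E$. Extend $f_K$ by zero to the other topologically unipotent elements of $G_K$. If $f'_K$ is the corresponding function for $\theta_+^N$, then
\begin{equation}\label{eq:Adams}
f_K(v^N)=f'_K(v).
\end{equation}
Indeed, $v$ and $v^N$ generate the same closed subgroup. Take an automorphism of $\bbC$ which raises the $p$-power roots of unity to the $N$-th power. It carries the value at $v$ of any virtual character to its value at $v^N$. It fixes $\mathsf Q_K$, and by (J3) it carries $\Lambda_{\rw,K}$ to the representation attached to $\theta_+^N$.

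For $\alpha\in\Sigma(E/F)$ put $c(\alpha)=-1$ if $\alpha$ occurs in $V$, put $c(\alpha)=(-1)^m$ if $\alpha$ is ramified, and put $c(\alpha)=1$ otherwise. Define
\[
c_{K/F}=(-1)^{l-l_K}\prod_{\alpha\in\Sigma(E/F)\smallsetminus\Sigma(E/K)}c(\alpha).
\]
For $\alpha\in\Sigma(E/K)$, the sign $c(\alpha)$ is the same in $G_K$ as in $G$. For unramified $\alpha$ this follows from (J5). For ramified $\alpha$, the degree $[E:K]$ is even, so $m_K=\gcd(m,[E:K])$ has the parity of $m$. Consequently
\begin{equation}\label{eq:trans}
c_{K/F}=c_{K/K'}\,c_{K'/F}\qquad(F\subset K'\subset K\subset E).
\end{equation}
These signs are the same for $\theta_+$ and $\theta_+^N$.

\begin{lem}\label{lem:Glauberman}
Let $s\in C_E$ and $K=F[s]$. For topologically unipotent $u\in J_K$,
\[
\epsilon(s)\tr\Lambda_\rw(su)=(-1)^{l-l_K}c_{K/F}\tr\Lambda_{\rw,K}(u).
\]
\end{lem}

\begin{proof}
We use Glauberman's theorem \cite[Theorem 13.6]{Isa}. Let a cyclic group $\langle s\rangle$ of order prime to $p$ act on a finite $p$-group $P$. Take a representation of $\langle s\rangle\ltimes P$ which is irreducible on $P$ and has determinant $1$ at $s$. Then its character at $su$, as a function of $u\in P^s$, is a sign times an irreducible character of $P^s$.

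Let $U$ be a Sylow pro-$p$ subgroup of $J_K^0$ containing $u$. Working modulo $\varpi^{\bbZ}$ and a small open subgroup, apply the theorem to $P=UJ^1$, for which $P^s=U$. We get $\tr\Lambda_\rw(su)=\pm\varphi(u)$ with $\varphi$ an irreducible character of $U$. The theorem for $P=J^1$ shows that $\varphi$ is irreducible on $J_K^1$. It lies above $\wh\theta_K$, so it restricts to the character of $\eta_K$. Thus $\varphi$ is $\tr\Lambda_{\rw,K}|_U$ times a unique linear character of $U/J_K^1$. By uniqueness, this linear character is invariant under the Borel subgroup of $\sfG_K$ normalizing $U/J_K^1$. As $q>2$, it is trivial.

The sign is that of $\tr\Lambda_\rw(s)$. It depends only on the module $V$ over the cyclic group generated by $s$, and is multiplicative in orthogonal sums (\cite[Chapter 8]{BF}, \cite[\S3]{BH10}). By (J4) we can compute it from the Weil representations of $k_{F_\alpha}^\times$ and $k_{F_\alpha}^1$ \cite{Ger}, normalized to have determinant one. Let $\mathrm{sgn}$ be the determinant of the regular representation of either group. It is the quadratic character for odd $p$, and trivial for $p=2$.

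For an asymmetric pair $\pm\alpha$, the Weil representation is the permutation representation on $k_{F_\alpha}$ twisted by $\mathrm{sgn}$. For symmetric $\alpha$, it is the regular representation of $k_{F_\alpha}^1$ with $\mathrm{sgn}$ removed. Their traces at $\alpha(s)\ne1$ are $\mathrm{sgn}(\alpha(s))$ and $-\mathrm{sgn}(\alpha(s))$ respectively. So the sign is $\epsilon^{\ram}(s)$ times the product of $c(\alpha)$ over the unramified symmetric $\alpha$ with $\alpha(s)\neq1$. The factor $\epsilon_{f,\ram}(s)$ accounts for the ramified orbit.
\end{proof}

\begin{prop}\label{prop:descent}
Let $\gamma$ be elliptic and $L=F[\gamma]$. If $\gamma\notin C_LU_L^1$, no conjugate of $\gamma$ lies in $J$. Suppose that $\gamma=su$ with $s\in C_L$ and $u\in U_L^1$. Then, whenever $\Lambda(\theta\epsilon)$ is defined and for any function $a$ on $G/J$,
\[
\sum_{g\in G/J}a(g)\tr\Lambda(\theta\epsilon)(g^{-1}\gamma g)
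=\sum_{s'}c_{F[s']/F}\,\theta(s')\sum_{\substack{g\in G/J_{F[s']}\\g^{-1}sg=s'}}a(g)f_{F[s']}(g^{-1}ug),
\]
where $s'$ runs through the $G$-conjugates of $s$ in $C_E$.
\end{prop}

\begin{proof}
For $y\in J$, the number $v_F(\Nrd y)/n$ has denominator prime to $p$. This gives the first assertion. Modulo $\varpi^{\bbZ}$, both $s$ and $u$ are limits of powers of $\gamma$. So $g^{-1}\gamma g\in J$ if and only if $g^{-1}sg$ and $g^{-1}ug$ lie in $J$.

Suppose that $su\in J$. By the Schur--Zassenhaus theorem, $s$ is $J$-conjugate to $s'\in C_E$ as soon as their images in $J/J^1$ are conjugate. For each such $s'$ write $s'=x^{-1}sx$ and $u'=x^{-1}ux$ with $x\in J$. The character formula \cite[Theorem 4.2]{DL} gives
\[
\tr\Lambda_\rt(\theta\epsilon)(su)=(-1)^{l-1}\sum_{s'}(\theta\epsilon)(s')\,\mathsf Q_{F[s']}(\bar u').
\]
Multiply by $\tr\Lambda_\rw(su)=\tr\Lambda_\rw(s'u')$ and use Lemma \ref{lem:Glauberman}. We obtain
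\[
\tr\Lambda(\theta\epsilon)(su)=\sum_{s'}c_{F[s']/F}\,\theta(s')f_{F[s']}(u').
\]
Apply this to each $g^{-1}\gamma g$. For fixed $s'$, the cosets $gJ$ with $g^{-1}sg$ conjugate to $s'$ under $J$ correspond bijectively to the cosets $gJ_{F[s']}$ with $g^{-1}sg=s'$. The formula follows.
\end{proof}

\section{Preliminaries II}\label{sec:prelim2}

In this section $t\in C_E$ satisfies $t^N\in F$, and $K=F[t]$. Then $K/F$ is cyclic of degree $d\mid N$, and the conjugates of $t$ are its multiples by the $d$-th roots of unity. Let $\kappa$ be a character of $F^\times$ with kernel $\Nr_{K/F}K^\times$, viewed on $G$ through $\Nrd$. It is trivial on $J$, which is generated by $E^\times$ and pro-$p$ subgroups.

\subsection{Automorphic induction}\label{sec:AI}
Let $\gamma\in G_K$ be such that $\gamma$ and $t\gamma$ are elliptic in $G$, and put $L=F[\gamma]\supset K$. If $d$ is odd, put $\varrho(t,\gamma)=1$. If $d$ is even, let $\kappa_1$ be the quadratic character attached to $K/F[t^2]$ and put
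\[
r(\gamma)=\prod_{g_1(t)=t,\ g_2(t)=-t}\bigl(g_1(\gamma)-g_2(\gamma)\bigr),\qquad
\varrho(t,\gamma)=\kappa_1\Bigl(\frac{r(t\gamma)}{r(\gamma)}\Bigr).
\]
Here $g_1,g_2$ are $F$-embeddings of $L$. The involution of $K$ multiplies $r(\gamma)\in K^\times$ by $(-1)^{[L:K]}$, so the quotient lies in $F[t^2]$.

We recall the character identity of automorphic induction in characteristic zero. It is due to Henniart--Herb \cite{HH} for $G^*$ (see \cite{Hen} for the parameters) and to Hiraga--Saito \cite{HS} for inner forms. Let $\pi_K$ be a supercuspidal representation of $\GL_{n/d}(K)$ with parameter $\rho$, such that $\Ind_{W_K}^{W_F}\rho$ is irreducible. Let $\pi$ be the representation of $G$ whose Jacquet--Langlands transfer has this induced parameter. Then $\pi\simeq\pi\otimes\kappa$, and the twisted character satisfies
\begin{equation}\label{eq:AI}
\frakd(\gamma)\Theta^\kappa_\pi(\gamma)=\sum_{\sigma\in\Gal(K/F)}\Delta_\kappa(\sigma\gamma_K,\gamma)\,\frakd_K(\sigma\gamma_K)\,\Theta_{\pi_K}(\sigma\gamma_K).
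\end{equation}
Here $\gamma_K\in\GL_{n/d}(K)$ has the same characteristic polynomial over $K$ as $\gamma$, and $\Delta_\kappa$ is a suitable normalization of the endoscopic transfer factor without its discriminant term. We need only the following property of $\Delta_\kappa$:
\begin{equation}\label{eq:ratio}
\Delta_\kappa(\sigma(t\gamma_K),t\gamma)=\varrho(t,\gamma)\,\Delta_\kappa(\sigma\gamma_K,\gamma).
\end{equation}

To check it, note that the terms $\Delta_{\mathrm I}$ and $\Delta_{\mathrm{III}_1}$ of \cite{LS} are constant on a fixed torus, and the other terms do not depend on the inner form. So we may take $G=G^*$. There, by \cite{HH,HI}, the factor is a constant times $\kappa(c_0R(\sigma\gamma_K))$. Here $c_0\in K^\times$ is fixed, and $R(y)$ is the product over $0\le i<j<d$ of the resultants of the characteristic polynomials of $\sigma_0^iy$ and $\sigma_0^jy$, for a generator $\sigma_0$ of $\Gal(K/F)$. Group the pairs $\{i,j\}$ into Galois orbits. Up to a sign independent of $\gamma$, each free orbit contributes a norm from $K$. The only other orbit occurs for even $d$ and contributes $\prod_{0\le i<d/2}\sigma_0^i(r(\gamma))$. Since $\kappa\circ\Nr_{F[t^2]/F}=\kappa_1$, this proves \eqref{eq:ratio}.

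\begin{lem}\label{lem:shift}
Let $F$ have any characteristic. Let $\theta$ be admissible, and assume that $\lambda=\theta\chi_F\chi_K^{-1}$ is trivial on $\mu_F$. Put
\[
\Theta^\kappa(y)=\sum_{g\in G/J}\kappa(g)\tr\Lambda(\theta\epsilon)(g^{-1}yg).
\]
Then $\frakd(t\gamma)\Theta^\kappa(t\gamma)=\lambda(t)\,\varrho(t,\gamma)\,\frakd(\gamma)\Theta^\kappa(\gamma)$.
\end{lem}

\begin{proof}
Suppose that $F$ has characteristic zero. The function $\Theta^\kappa$ is the twisted character of $\pi_G(E,\theta)$ for the operator which multiplies the summand indexed by $gJ$ by $\kappa(g)$. By Proposition \ref{prop:linear}, formula \eqref{eq:AI} applies with $\rho=\Ind_{W_E}^{W_K}(\theta\chi_F)$. The central character of $\pi_K$ is
\[
\det\rho=(\theta\chi_F)|_{K^\times}\,\delta_{E/K}=\lambda|_{K^\times}.
\]
By hypothesis it takes the value $\lambda(t)$ at every conjugate of $t$. Now compare \eqref{eq:AI} at $\gamma$ and at $t\gamma$, using \eqref{eq:ratio}. Positive characteristic is reduced to this case in Appendix \ref{sec:app}.
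\end{proof}

\subsection{Twisted Green functions}

\begin{prop}\label{prop:Green}
Let $u\in G_K$ be topologically unipotent and elliptic in $G$. Then
\[
\frakd(u)\sum_{g\in G/J}\kappa(g)f_F(g^{-1}ug)
=\varrho(t,u)\,\frakd(tu)\,c_{K/F}\sum_{t'}\frac{\chi_K(t')}{\chi_F(t')}\sum_{\substack{g\in G/J_K\\g^{-1}tg=t'}}\kappa(g)f_K(g^{-1}ug),
\]
where $t'$ runs through the $\Gal(K/F)$-conjugates of $t$.
\end{prop}

\begin{proof}
There is an admissible extension $\theta$ of $\theta_+$ with any prescribed restriction to $\mu_F$. Indeed, put $Q=|k_{E_0}|$ and $f=[E:E_0]$. A character of $\mu_{E_0}$ has $1+Q+\dots+Q^{f-1}$ extensions to $\mu_E$, while at most $\sum_{1\le i\le f/2}(Q^i-1)$ characters of $\mu_E$ have a non-trivial stabilizer. So we may choose $\theta$ as in Lemma \ref{lem:shift}.

The element $tu$ is elliptic, since $F[tu]$ contains both $t$ and $u$. The left-hand side is $\frakd(u)\Theta^\kappa(u)$, which equals $\lambda(t)^{-1}\varrho(t,u)\frakd(tu)\Theta^\kappa(tu)$. Expand $\Theta^\kappa(tu)$ by Proposition \ref{prop:descent} with $a=\kappa$, and use
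\[
\theta(t')/\lambda(t)=\theta(t')/\lambda(t')=\chi_K(t')/\chi_F(t').\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first prove \eqref{eq:main} for $N>1$. Let $\wt\pi=\wt\pi(E,\tau)$, let $\gamma^N$ be elliptic and let $L=F[\gamma]$. By Proposition \ref{prop:linear} it suffices to show that
\begin{equation}\label{eq:goal}
\frakd(\gamma^N)\Theta_{\wt\pi}(\gamma^{[N]})=b\,\Delta(\gamma)\,\frakd(\gamma)\,\Theta_{\pi_G(E,\theta^\sharp)}(\gamma).
\end{equation}
If $\gamma\notin C_LU_L^1$, then $\gamma^N\notin C_LU_L^1$, and both sides vanish. So let $\gamma=tv$ with $t\in C_L$ and $v\in U_L^1$. Put $s=t^N$ and $u=v^N$. Then $\gamma^{[N]}=t^{[N]}u$.

\subsection{Reduction to an identity of roots of unity}\label{sec:reduction}
Apply \eqref{eq:Frob} and Proposition \ref{prop:descent} with $a(g)=\tr\tau_0(g^{-1}t^{[N]}g)$. Since $\tau_0$ is trivial on pro-$p$ subgroups, we get
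\begin{equation}\label{eq:first}
\Theta_{\wt\pi}(\gamma^{[N]})=\sum_{s'}c_{F[s']/F}\sum_{\substack{g\in G/J_{F[s']}\\g^{-1}sg=s'}}\tr\tau(g^{-1}t^{[N]}g)\,f_{F[s']}(g^{-1}ug).
\end{equation}

Fix $s'$ and put $K'=F[s']$. As $\Nrd s'$ is an $N$-th power, we have $[s',y]=(s',y)_E$ for $y\in E^\times$. So the term for $s'$ vanishes unless $s'\in E^{\times N}$. In that case all $N$-th roots of $s'$ lie in $C_E$, and the isomorphism $F[s]\to K'$ extends to an embedding $F[t]\to E$. Choose $g_1\in G$ such that $t_1=g_1^{-1}tg_1$ lies in $C_E$ and $t_1^N=s'$. Put $K=F[t_1]$ and $u_1=g_1^{-1}ug_1$.

By Lemma \ref{lem:comm}, for $h\in G_{K'}$ we have
\[
h^{-1}t_1^{[N]}h=\kappa(h)\,t_1^{[N]},
\]
where $\kappa$ comes from a character of $K'^\times$ with kernel $\Nr_{K/K'}K^\times$. The inner sum in \eqref{eq:first} is therefore
\[
b\,\tau(t_1^{[N]})\sum_{h\in G_{K'}/J_{K'}}\kappa(h)f_{K'}(h^{-1}u_1h).
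\]
We evaluate it by Proposition \ref{prop:Green} over the base field $K'$. If $h^{-1}t_1h=t'$, then $\kappa(h)\tau(t_1^{[N]})=\tau(t'^{[N]})$. The conjugates of $t_1$ over $K'$ are exactly the $G$-conjugates of $t$ in $C_E$ with $N$-th power $s'$. Also, since $p\nmid N$,
\[
\frakd_{K'}(u_1)=\frakd(\gamma^N),\qquad\frakd_{K'}(t_1u_1)=\frakd_{F[t]}(v^N)=\frakd_{F[t]}(v)=\frakd(\gamma).
\]
Using \eqref{eq:Adams} and \eqref{eq:trans}, we conclude that $\frakd(\gamma^N)\Theta_{\wt\pi}(\gamma^{[N]})$ equals
\[
b\,\varrho(t,u)\,\frakd(\gamma)\sum_{t'}c_{F[t']/F}\,\frac{\tau(t'^{[N]})}{Y(t')}\sum_{\substack{g\in G/J_{F[t']}\\g^{-1}tg=t'}}f'_{F[t']}(g^{-1}vg).
\]
Here $t'$ runs through all $G$-conjugates of $t$ in $C_E$, the sign $\varrho$ is formed for $F[t]/F[t^N]$, and
\[
Y(t')=\prod_{\substack{\alpha\in\Sigma(E/F)\\\alpha(t')^N=1,\ \alpha(t')\neq1}}\chi_\alpha(t').
\]
Compare this with Proposition \ref{prop:descent} for $\pi_G(E,\theta^\sharp)$. Formula \eqref{eq:goal} follows once we show, for each $t'$, that
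\begin{equation}\label{eq:sign}
\varrho(t,u)\,\tau(t'^{[N]})\,Y(t')^{-1}=\Delta(\gamma)\,\theta^\sharp(t').
\end{equation}

Conjugating $\gamma$, we may assume that $t'=t$. Put $K=F[t]$, $d=[K:F[t^N]]$ and $M=[L:K]=[E:K]$. If $\alpha$ is symmetric and $\alpha(t)^N=1$, then $\alpha(t)$ lies in $F$ and is inverted by the involution of $F_\alpha$. So $\alpha(t)^2=1$.

\subsection{Odd degree}
If $N$ is odd, then $Y(t)=1$ by the last remark, and $\varrho(t,u)=\Delta(\gamma)=1$. Thus \eqref{eq:sign} is the equality $\tau^\sharp=\theta^\sharp$ of Lemma \ref{lem:sharp}.

\subsection{Even degree}
Now $p$ is odd, all the $\kappa_\alpha$ are tame, and $Y(t)$ is the product of $\chi_\alpha(t)$ over the symmetric orbits with $\alpha(t)=-1$. Write
\[
\Delta(\gamma)=w_L(t)\,P_1P_{-1}P_*,
\]
where the three products run over the $\alpha\in\Sigma(L/F)$ with $\alpha(t)=1$, $\alpha(t)=-1$ and $\alpha(t)\neq\pm1$ respectively. We have used $w_L(\gamma)=w_L(t)$, which holds because $v$ is a square. Each $\alpha(t)$ is a root of unity of order prime to $p$. Hence, when $\alpha(t)\ne-1$, the element $1+\alpha(t)$ is a unit and $(\gamma+g(\gamma))/(t+g(t))$ is a principal unit.

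We need one observation. A symmetric root of $L/F$ with $\alpha(t)\ne1$ restricts to a symmetric root $\bar\alpha$ of $K/F$. Fix $\bar\alpha$. The $M^2$ unordered pairs of embeddings of $L$ above it define an \'etale $F_{\pm\bar\alpha}$-algebra of degree $M^2$. Its factors are the fields $F_{\pm\alpha}$ for the symmetric orbits above $\bar\alpha$, together with fields containing $F_{\bar\alpha}$ for the asymmetric ones. In the symmetric case $F_\alpha=F_{\pm\alpha}F_{\bar\alpha}$. So for an invertible element $y=(y_\alpha)$ of this algebra,
\begin{equation}\label{eq:norm}
\prod_{\alpha\text{ symmetric above }\bar\alpha}\kappa_\alpha(y_\alpha)=\kappa_{\bar\alpha}(\Nr y).
\end{equation}

\subsubsection*{Roots with $\alpha(t)\neq-1$}
By \eqref{eq:disc} we have $P_1=\delta_{L/K}(t)$. By \eqref{eq:norm},
\[
P_*=\prod_{\substack{\bar\alpha=(1,g)\in\Sigma(K/F)\\\bar\alpha(t)\neq-1}}\kappa_{\bar\alpha}\Bigl(\frac{t+g(t)}2\Bigr)^{M^2},
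\]
which does not depend on $L$. Now consider $\alpha\in\Sigma(E/F)$ with $\alpha(t)\neq\pm1$. It is unramified, so $\chi_\alpha(t)=\kappa_\alpha((t+g(t))/2)$. By \eqref{eq:norm} for $E$, the product of these values is again $P_*$. Hence $\chi(t)=\delta_{E/K}(t)\,Y(t)\,P_*$. By \eqref{eq:Weil} we also have $w_E(t)\delta_{E/K}(t)=w_L(t)\delta_{L/K}(t)$. Therefore
\begin{equation}\label{eq:A}
\tau(t^{[N]})\,Y(t)^{-1}=(\tau^\sharp\chi^{-1})(t)\,w_L(t)\,P_1P_*.
\end{equation}

\subsubsection*{Roots with $\alpha(t)=-1$}
We claim that
\begin{equation}\label{eq:B}
\varrho(t,u)=P_{-1}\,\langle-N\rangle(t).
\end{equation}
If $d$ is odd, then $-t$ is not conjugate to $t$, so $\varrho(t,u)=P_{-1}=1$. Moreover $e$ is odd or $v_E(t)$ is even, since otherwise the ramified root would take the value $-1$ at $t$. So $\langle-N\rangle(t)=1$.

Let $d$ be even, and use the notation of Section \ref{sec:AI}. By \eqref{eq:norm},
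\[
P_{-1}=\kappa_1\bigl((t/2)^{M^2}r(v)\bigr).
\]
Modulo principal units we have $r(tu)\equiv(2t)^{M^2}$ and $r(u)\equiv N^{M^2}r(v)$. Since $-t^2$ is the norm of $t$ to $F[t^2]$, it follows that
\[
\varrho(t,u)P_{-1}=\kappa_1(t^2/N)^{M^2}=\kappa_1(-N)^M.
\]
Finally, $\kappa_1(-N)=(-N,-t^2)_{2,F[t^2]}=(-N,\Nr_{K/F}t)_{2,F}$. As $n$ is even, its $M$-th power is $\langle-N\rangle(t)$. This proves \eqref{eq:B}.

Multiplying \eqref{eq:A} by \eqref{eq:B} and using Lemma \ref{lem:sharp} gives \eqref{eq:sign}. The proof of \eqref{eq:main} is complete.

\subsection{Conclusion}
Let $N\geq1$. The elements $\gamma^*$ with elliptic $N$-th power are dense in the elliptic set of $G^*$. A discrete series representation of $G^*$ is determined by its character on that set \cite{DKV,Bad}. This gives the uniqueness in Theorem \ref{thm:main} (1), and shows that $\LJLC^{\Kal}$ is well defined on isomorphism classes. The assertion on the $L$-parameter is Proposition \ref{prop:linear}.

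By Lemma \ref{lem:sharp}, \eqref{eq:Weil} and the equality $\chi|_{F^\times}=\delta_{E/F}$, condition \eqref{eq:central} for $E$ is equivalent to $\theta^\sharp|_{F^\times}=\omega^\sharp$. The character $\theta^\sharp$ determines $\theta_+$, hence $\chi$ and $\tau^\sharp$. So $(E,\tau)\mapsto(E,\theta^\sharp)$ is a $G$-equivariant bijection from the regular pairs with central character $\omega$ to the admissible pairs in $A$ which restrict to $\omega^\sharp$. Every separable extension of degree $n$ embeds in $A$, uniquely up to conjugacy. The parametrization of Section \ref{sec:types} for $G^*$ now gives both the surjectivity and the injectivity in (2). \qed

\begin{proof}[Proof of Proposition \ref{prop:general}]
The construction in Section \ref{sec:rsc} and the first two paragraphs of the proof of Proposition \ref{prop:irred} apply to $\wh G$ unchanged. They show that the intertwining set lies in a subgroup which is compact modulo the center. So $\wh\pi$ is a finite sum of supercuspidal representations.

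The condition on $(z,c)$ says that $\gamma\mapsto\wh\gamma$ commutes with conjugation. For $\gamma=tv$ we have $\wh\gamma=\wh t\,v^N$, $F[zt^N]=F[t^N]$ and $\frakd(z\gamma^N)=\frakd(\gamma^N)$. By Lemma \ref{lem:comm} and the same condition, $G_{F[t^N]}$ acts on $\wh t$ by the same character as on $t^{[N]}$. Hence Section \ref{sec:reduction} applies with $s=zt^N$. The only change in its outcome is that $b\,\tau(t'^{[N]})=b\,\tau^\sharp(t')w_E(t')$ is replaced by $\tr\tau(\wh{t'})=b'\tau^\sharp(t')w_E(t')$. After $\tau^\sharp(t')$ is cancelled, \eqref{eq:sign} does not involve $\tau$, so it applies as well.
\end{proof}

\appendix
\section{Positive characteristic}\label{sec:app}

We prove Lemma \ref{lem:shift} for $F=k((\varpi))$ by approximating $F$ with fields of characteristic zero. The method goes back to Kazhdan \cite{Kaz} and was applied to inner forms in \cite{Bad}; see \cite{BI} for a recent version in families. We show that each term of the identity is unchanged by a close enough approximation.

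\subsection*{Lifting the data}
Let $W(k)$ be the ring of Witt vectors and $R=W(k)[[T]]$. Put $\calO_j=R/(p-T^j)$ for $j\ge1$ and $\calO_\infty=R/p=\calO_F$. The fraction field $F_j$ of $\calO_j$ has uniformizer $T$, and has characteristic zero for finite $j$. For $j\geq a$ we have $\calO_j/T^a=k[T]/T^a$.

The maximal order of $D$ is a twisted power series ring $k_D[[\Pi]]$ with $\Pi^{n/m}=\varpi$. It lifts to $W(k_D)[[\Pi]]$ with $\Pi^{n/m}=T$. Writing $\frakA$ in standard block form, we obtain an $R$-algebra $\calA$, free of rank $n^2$, with $\calA/p=\frakA$. The standard generator of the radical of $\frakA$ lifts as well. The group generated by this lift and $\calA^\times$ maps onto the normalizer of $\frakA$, with pro-$p$ kernel $1+p\calA$.

By the Schur--Zassenhaus theorem, applied modulo $T^{\bbZ}$, the group $C_E$ lifts, with $\varpi\mapsto T$. The resulting map from the group algebra $W(k)[\mu_E]$ to $\calA$ factors through $W(k_E)$, because $p\calA$ contains no non-zero idempotent. So $\calO_E\subset\frakA$ lifts to a tame extension of $R$ inside $\calA$. Specializing, we get a central simple $F_j$-algebra with a principal order $\frakA_j$, and a tame maximal subfield $E_j$ whose multiplicative group normalizes $\frakA_j$, with $C_{E_j}=C_E$.

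Subfields of $E$ are generated by subgroups of $C_E$. Their centralizers, and the complements of these, are cut out by averaging over subgroups of $C_E/\varpi^{\bbZ}$, which has order prime to $p$. They therefore commute with specialization, as do the filtrations and the reduced characteristic polynomials. Thus all these data modulo $T^a$ are independent of $j\ge a$.

Fix $a$ larger than the depths of the Howe factors of $\theta$. For $j\geq a$ these factors define an admissible character $\theta_j$ of $E_j^\times$. The group $J_j/(1+T^a\frakA_j)$ and the simple character are independent of $j$. By (J3), so is $\Lambda(\theta_j\epsilon)$. The tame characters $\kappa$, $\chi_F$, $\chi_K$ also correspond, since for $\psi$ of conductor $\varpi\calO_F$ the Langlands constant in Section \ref{sec:chi} is a Gauss sum over $k_E$. Hence $\lambda(t)$ and the hypothesis on $\lambda$ are independent of $j$.

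Lift $\gamma$ to an element of $\calA[1/T]$ commuting with $C_K$, with specializations $\gamma_j$. Let $y_j$ be either $\gamma_j$ or $t\gamma_j$, and put $y=y_\infty$. The reduced characteristic polynomials of $y_j$, over $F_j$ and over $K_j$, agree with those of $y$ to a precision tending to infinity with $j$. So for large $j$ the values of $\frakd$ and $\varrho$ are those over $F$. Also $y_j$ is elliptic, since factorizations of its polynomial for infinitely many $j$ would give one for $y$ in the limit.

\subsection*{The twisted character}
It remains to show that $\Theta^\kappa(y_j)=\Theta^\kappa(y)$ for large $j$. After multiplication by a power of $T$ we may assume that $y_j\in\frakA_j$. Each coset in the sum has a representative $g\in\frakA_j\smallsetminus T\frakA_j$. We claim that the valuation of $\Nrd g$ is bounded independently of $j$ (large or infinite) when $x=g^{-1}y_jg$ lies in $J_j$.

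Note that such an $x$ lies in $\frakA_j$. If the claim failed, a diagonal argument in the finite rings $\frakA/\varpi^i$ would give $g,x\in\frakA$ with
\[
g\ne0,\qquad\Nrd g=0,\qquad yg=gx.
\]
Then $gA$ would be a proper non-zero right ideal stable under left multiplication by the field $F[y]$. This is impossible, because $A$ is a simple module over $F[y]\otimes_FA^{\mathrm{op}}\simeq M_n(F[y])$.

Let $C$ be the bound. For $g\in\frakA_j$ whose reduced norm has valuation at most $C$, we have $g^{-1}\in T^{-C}\frakA_j$. Hence there is an integer $a'$, independent of $j$, such that the following are determined in the ring $\frakA_j/T^{a'}$: the value $\kappa(g)$, whether two such elements define the same coset of $J_j$, and the class of $g^{-1}y_jg$ modulo $1+T^a\frakA_j$. For large $j$ the sums defining $\Theta^\kappa(y_j)$ and $\Theta^\kappa(y)$ therefore agree term by term. Lemma \ref{lem:shift} for $F_j$ now implies it for $F$. \qed

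\begin{thebibliography}{BH11}

\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Correspondance de Jacquet--Langlands pour les corps locaux de caract\'eristique non nulle}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[BI]{BI} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.

\bibitem[BF]{BF} C. J. Bushnell and A. Fr\"ohlich, \emph{Gauss sums and $p$-adic division algebras}, Lecture Notes in Math. 987, Springer, 1983.

\bibitem[BH10]{BH10} C. J. Bushnell and G. Henniart, \emph{The essentially tame local Langlands correspondence, III: the general case}, Proc. Lond. Math. Soc. \textbf{101} (2010).

\bibitem[BH11]{BH11} C. J. Bushnell and G. Henniart, \emph{The essentially tame Jacquet--Langlands correspondence for inner forms of $\GL(n)$}, Pure Appl. Math. Q. \textbf{7} (2011).

\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, 1993.

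\bibitem[CO]{CO} C. Chan and M. Oi, \emph{Characterization of supercuspidal representations and very regular elements}, arXiv:2301.09812.

\bibitem[CF]{CF} S. Cotner and T. Feng, \emph{Local Langlands functoriality for Yu's supercuspidals I, II}, arXiv:2609.16381, arXiv:2609.16387.

\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[FKal]{FKal} J. Fintzen and T. Kaletha, \emph{Supercuspidal representations and types via double covers and the Fourier--Weil representation}, arXiv:2611.31396.

\bibitem[FKS]{FKS} J. Fintzen, T. Kaletha and L. Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023).

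\bibitem[FK]{FK} Y. Z. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES \textbf{64} (1986).

\bibitem[Ger]{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977).

\bibitem[GLT]{GLT} L. Gratien, N. H. Le and K. Tokimoto, \emph{Double covers of tori for $p=2$ and genuine functions}, arXiv:2610.22171.

\bibitem[Hen]{Hen} G. Henniart, \emph{Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001).

\bibitem[HH]{HH} G. Henniart and R. Herb, \emph{Automorphic induction for $\GL(n)$ (over local non-archimedean fields)}, Duke Math. J. \textbf{78} (1995).

\bibitem[HI]{HI} K. Hiraga and A. Ichino, \emph{On the Kottwitz--Shelstad normalization of transfer factors for automorphic induction for $\GL_n$}, Nagoya Math. J. \textbf{208} (2012).

\bibitem[HS]{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1013.

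\bibitem[Isa]{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Kal]{Kal} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[Kaz]{Kaz} D. Kazhdan, \emph{Representations of groups over close local fields}, J. Analyse Math. \textbf{47} (1986).

\bibitem[KP]{KP} D. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984).

\bibitem[LS]{LS} R. P. Langlands and D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987).

\bibitem[LZ]{LZ} N. H. Le and Y. Zhao, \emph{Depth-0 supercuspidal $L$-packets of tame covers}, arXiv:2611.17399.

\bibitem[OT]{OT} M. Oi and K. Tokimoto, \emph{Local Langlands correspondence for regular supercuspidal representations of $\GL(n)$}, Int. Math. Res. Not. (2021).

\bibitem[SZ]{SZ} L. Shi and Y. Zhao, \emph{What are the extended pure inner forms of a cover?}, preprint.

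\bibitem[Tam]{Tam} K.-F. Tam, \emph{Some endoscopic properties of the essentially tame Jacquet--Langlands correspondence}, Doc. Math. \textbf{21} (2016).

\bibitem[Tok]{Tok} K. Tokimoto, \emph{Local Jacquet--Langlands correspondence for regular supercuspidal representations}, arXiv:2303.02354.

\bibitem[Zou1]{Zou1} J. Zou, \emph{Local metaplectic correspondence and applications}, arXiv:2209.05852.

\bibitem[Zou2]{Zou2} J. Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, arXiv:2308.16143.

\end{thebibliography}

\end{document}
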